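\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.54cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vl}{v^{\mathrm{lin}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}

\begin{document}

\begin{center}
\Large\textbf{Large time asymptotics for the Novikov--Veselov equation at zero energy with critical and subcritical initial data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We determine the large time behavior of solutions of the Novikov--Veselov equation at zero energy for all real Schwartz initial data $v_0$, of any size, such that $-\Delta+v_0\geqslant0$. For subcritical data the solution behaves in the uniform norm as $\frac{6\pi}{|t|^{2/3}\ln|t|}K(z/t^{1/3})$, where $K$ is the profile of the fundamental solution of the linearized equation. Neither the amplitude nor the profile depends on the data. This is the first term of a complete logarithmic expansion, which the data enter only through their scattering length. For critical data the solution decays as $1/|t|$. Both rates are optimal.

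\section{Introduction}

The subject of this paper is the Novikov--Veselov equation at zero energy,
\begin{equation}\label{NV}
\begin{gathered}
\partial_tv+(\partial_z^3+\partial_{\bar z}^3)v=\tfrac34\big(\partial_z(vw)+\partial_{\bar z}(v\bar w)\big),\qquad \partial_{\bar z}w=\partial_zv,\qquad v=\bar v,\\
v=v(z,t),\quad w=w(z,t),\quad z=x_1+ix_2\in\C,\quad t\in\R,
\end{gathered}
\end{equation}
where $\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\partial_{\bar z}=\frac12(\partial_{x_1}+i\partial_{x_2})$. Up to a rescaling of $t$ and $w$, it is the member $E=0$ of the family of two-dimensional analogs of the KdV equation associated with the Schr\"odinger equation $(-\Delta+v)\psi=E\psi$ at a fixed energy (see \cite{Ma}, \cite{NV}).

We study the Cauchy problem $v(z,0)=v_0(z)$ under the following conditions:
\begin{subequations}\label{data}
\begin{align}
&\bullet\ v_0\text{ is a real Schwartz function, not identically zero;}\\
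&\bullet\ -\Delta+v_0\geqslant0\text{ as a quadratic form on }C_c^\infty(\R^2).\label{nonneg}
\end{align}
\end{subequations}
No smallness is assumed. By \cite[Theorem 5.6]{Mu}, the equation $(-\Delta+v_0)\psi_0=0$ has a positive solution, unique up to a factor. It can be normalized in exactly one of two ways as $|z|\to\infty$:
\begin{equation}\label{psi0}
\psi_0=\frac1{2\pi}\ln\frac{|z|}a+o(1)\quad(\emph{subcritical case}),\qquad \psi_0=1+o(1)\quad(\emph{critical case}).
\end{equation}
The number $a>0$ is the scattering length of $v_0$. The subcritical case is the generic one, and it includes all $v_0\geqslant0$. Critical potentials are also said to be of conductivity type. Under conditions (\ref{data}), Music and Perry \cite{MP} constructed a global solution $v$ by inverse scattering. It is the only solution in $C(\R,H^3)$, see Lemma \ref{formula}.

Our main result is the description of this solution as $|t|\to\infty$. Let $t^{1/3}$ be the real cube root, and let $|t|^{-2/3}K(z/t^{1/3})$ be the fundamental solution of the linearized equation:
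\[
K(y)=\frac1{\pi^2}\iint_\C e^{-i(y\zeta+\bar y\bar\zeta+\zeta^3+\bar\zeta^3)}\,d\Re\zeta\,d\Im\zeta .
\]
We prove that for every subcritical $v_0$
\begin{equation}\label{main1}
v(z,t)=\frac{6\pi}{|t|^{2/3}\ln|t|}\,K\Big(\frac z{t^{1/3}}\Big)+O\Big(\frac1{|t|^{2/3}\ln^2|t|}\Big)\quad\text{uniformly in }z\in\C .
\end{equation}
So the leading term retains no information about $v_0$. It is also smaller, by a logarithm, than the solution of the linearized equation with the same data, however small these data are. Formula (\ref{main1}) extends to an expansion in all negative powers of $\ln(|t|^{1/3}/a)$, with coefficients independent of $v_0$ (Theorem \ref{thm_sub}). For every critical $v_0$ and large $|t|$ we prove that
\begin{equation}\label{main2}
\frac{c(v_0)}{|t|}\leqslant\sup_z|v(z,t)|\leqslant\frac{C(v_0)}{|t|},\qquad c(v_0)>0,
\end{equation}
and we find the leading term (Theorem \ref{thm_crit}). In both cases we also obtain explicit asymptotics in the oscillatory region $|z|\gg|t|^{1/3}$ (Theorem \ref{thm_lin}).

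At nonzero energy, large time estimates for nonsingular scattering data were obtained by Kazeykina and Novikov \cite{KN} for transparent potentials at $E>0$, and by Kazeykina \cite{K1} at $E<0$. The rates there are $|t|^{-1}$ and $|t|^{-3/4}$, up to a logarithm. At zero energy, the inverse scattering method was introduced in \cite{BLMP} and justified in \cite{LMSS}, \cite{P1}, \cite{Ms}, \cite{MP}. The absence of localized traveling waves of conductivity type was proved in \cite{K2}. The introduction of \cite{MP} raises the question of how the spectral theory at zero energy governs the large time behavior, and suggests that Murata's classes may correspond to different dynamical regimes. Formulas (\ref{main1}) and (\ref{main2}) answer this for the two nonnegative classes. We do not treat data violating (\ref{nonneg}); algebraically decaying data of that kind can blow up \cite{TT}.

The strongest earlier large time result at $E=0$ that we know is due to Nachman, Perry and Tataru \cite{NPT}. For the modified Novikov--Veselov equation with large $L^2$ data they prove scattering and a pointwise bound by the maximal function of a linear solution. Through the Miura map they deduce global well-posedness and Strichartz bounds for (\ref{NV}) under (\ref{nonneg}), at the critical regularity. To our knowledge, neither a pointwise decay rate nor an asymptotic profile for (\ref{NV}) was known. For the local theory see \cite{CCR}. A phenomenon similar to (\ref{main1}), a universal linear profile with an extra factor $1/\ln t$, was found for the Benjamin--Ono equation with generic rational data by Gassot, G\'erard and Miller \cite{GGM}.

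Our proof rests on the idea of \cite{K1}, which develops that of \cite{KN}. One first estimates the linear oscillatory integral uniformly in space, including the points where stationary points merge. One then expands the solution of the $\bar\partial$-equation in powers of $A^2$, the square of its integral operator, which oscillation makes small at large times for data of any size. (Perry \cite{P2} used such smallness for the Davey--Stewartson II equation.) At $E=0$ there is a new difficulty. The stationary points merge at $k=0$, exactly where the coefficient of the $\bar\partial$-equation is singular, and for subcritical data the higher terms of the series gain no power of $t$. We therefore work in self-similar variables and in spaces with homogeneous weights, where each term gains a logarithm. We also borrow two other ideas. The quadratic term is isolated by the Miura structure \cite{B}, \cite{P1}, \cite{NPT}. Cauchy transforms of oscillating functions are controlled by their Fourier transforms, in the spirit of \cite{NRT}.

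\section{Inverse scattering transform for the two-dimensional Schr\"odinger equation at zero energy}

Below, $\iint$ is the integral over $\C$ with respect to area, $\jb z=(1+|z|^2)^{1/2}$, $e_k(z)=e^{i(kz+\bar k\bar z)}$, and $\gamma$ is Euler's constant. We fix a smooth radial function $\chi$ equal to $1$ on $\{|\xi|\leqslant1\}$ and to $0$ on $\{|\xi|\geqslant2\}$.

For $k\ne0$, the decaying fundamental solution of $-\Delta-4ik\partial_{\bar z}$ is $g_k(z)=g(kz)$, where
\begin{equation}\label{green}
g(\xi)=\frac{e^{-i\xi}}{2\pi}\Re E_1(-i\xi)=\frac{e^{-i\xi}}{2\pi}\Big(-\ln|\xi|-\gamma+\Re\int_0^{-i\xi}\frac{1-e^{-s}}s\,ds\Big)
\end{equation}
and $E_1$ is the exponential integral (see \cite{BLMP}, \cite{S}). The Faddeev solutions $e^{ikz}\mu_0(z,k)$ and the scattering data $b$ are defined by
\begin{equation}\label{direct}
\mu_0=1-g_k*(v_0\mu_0),\qquad b(k)=\iint e_k\,v_0\,\mu_0 .
\end{equation}
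A point $k\neq0$ is called exceptional if the homogeneous version of this equation has a nonzero solution in $W^{1,p}$, $2<p<\infty$.

To describe the reconstruction, put
\begin{gather*}
\Phi=kz+\bar k\bar z+t(k^3+\bar k^3),\qquad r(k;z,t)=\frac{b(k)}{4\pi\bar k}\,e^{-i\Phi},\\
\cC f=\frac1{\pi k}*f,\qquad \bar\cC f=\frac1{\pi\bar k}*f,\qquad Af=\cC(r\bar f),\qquad\Lambda f=\frac1\pi\iint r\bar f .
\end{gather*}
The maps $A$ and $\Lambda$ are antilinear, so $A^2$ is complex linear. The equations of inverse scattering are
\begin{equation}\label{inverse}
\mu=1+A\mu,\qquad v=4i\,\partial_{\bar z}\Lambda\mu,\qquad w=4i\,\partial_z\Lambda\mu .
\end{equation}

\begin{theorem}[see {\cite[Theorem 3]{N}, \cite[Theorems 1.3, 1.5]{Ms}, \cite[Theorem 1.2]{MP}}]\label{known}
Let $v_0$ satisfy (\ref{data}).
\begin{itemize}
\item[(i)] There are no exceptional points.
\item[(ii)] The first equation in (\ref{inverse}) has a unique solution with $\mu-1\in L^p$, where $p$ is large and finite. The pair $(v,w)$ is a global classical solution of (\ref{NV}) with $v(\cdot,0)=v_0$.\footnote{The potential in \cite{MP} is $q=v/4$. The time exponent is printed there with the opposite sign, which amounts to reversing time. The sign in $\Phi$ is the one dictated by the linear part of (\ref{NV}), and it agrees with \cite{NPT}.}
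\end{itemize}
\end{theorem}

We also use the Liouville theorem of \cite[Corollary 3.11]{BU}: if $q\in L^2$, $f\in L^p$ with $2<p<\infty$, and $\partial_{\bar k}f=q\bar f$, then $f=0$.

We write $F=O_*(h)$ if $F$ is $O(h)$ and remains so after any product of the Euler operators $k\partial_k$, $\bar k\partial_{\bar k}$ is applied. The first lemma adds derivative bounds, and one more term in the critical case, to the small $k$ asymptotics of \cite{N} and \cite[Theorem 1.4]{Ms}.

\begin{lemma}\label{scat}
The function $b$ is smooth on $\C\setminus0$ and satisfies $b(-k)=\overline{b(k)}$. It decreases rapidly at infinity together with all its derivatives. As $k\to0$, for every $\eta\in(0,1)$,
\begin{align}
b(k)&=\frac{2\pi}{-\ln(a|k|)-\gamma}+O_*(|k|)&&\text{in the subcritical case},\label{bsub}\\
b(k)&=i(dk+\bar d\bar k)+O_*(|k|^{2-\eta}),\quad d=\iint z\,v_0\psi_0,&&\text{in the critical case}.\label{bcrit}
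\end{align}
\end{lemma}

In particular, $r\in L^1\cap L^2$. For $0<\sigma<1$ let $\cH_\sigma$ be the Hilbert space with norm $\|f\|_{\cH_\sigma}=\||k|^{-\sigma}f\|_{L^2}$.

\begin{lemma}\label{operator}
Let $0<\sigma<1$.
\begin{itemize}
\item[(i)] $\big\||k|^{-1}*|f|\big\|_{\cH_\sigma}\leqslant C\||k|^{1-\sigma}f\|_{L^2}$.
\item[(ii)] For all $z,t$ the operator $I-A^2$ is invertible on $\cH_\sigma$, and the inverses for different $\sigma$ are consistent. The solution of Theorem \ref{known} is $\mu=1+(I-A)^{-1}A1$, with the inverse taken in $\cH_\sigma$.
\item[(iii)] $\sup_z\|A^2\|_{\cH_\sigma\to\cH_\sigma}\to0$ as $|t|\to\infty$. For fixed $t$, $\|A^2\|_{\cH_\sigma\to\cH_\sigma}+\|A1\|_{\cH_\sigma}\to0$ as $|z|\to\infty$.
\end{itemize}
\end{lemma}

For a polynomial $p$ we set $(I-A^2)^{-1}p=p+(I-A^2)^{-1}A^2p$, and we define
\begin{equation}\label{UWZ}
U=\Lambda(I-A^2)^{-1}1,\qquad W=\Lambda A(I-A^2)^{-1}1,\qquad Z=\Lambda(I-A^2)^{-1}k .
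\end{equation}

\begin{lemma}\label{formula}
\begin{itemize}
\item[(i)] For all $z,t$,
\begin{equation}\label{vformula}
v=4Z+4|U|^2+4U\overline W,\qquad\partial_{\bar z}W=-i|U|^2,
\end{equation}
and $W\to0$ as $|z|\to\infty$.
\item[(ii)] We have $v\in C^\infty(\R,H^N)$ for all $N$, and $w=\Pi v$, where $\Pi=\partial_z\partial_{\bar z}^{-1}$ is the Beurling transform. Equation (\ref{NV}) with $w=\Pi v$ has no other solution in $C(\R,H^3)$ with the same data.
\end{itemize}
\end{lemma}

Part (ii) only identifies the solution and is not used in the estimates. All lemmas are proved in Section \ref{proofs}.

\section{Estimates for the linearized case}

For $t\ne0$ we pass to the self-similar variables
\[
\tau=t^{1/3},\qquad y=z/\tau,\qquad\zeta=\tau k,\qquad b_t(\zeta)=b(\zeta/\tau).
\]
The phase $\Phi$ becomes
\[
S(y,\zeta)=y\zeta+\bar y\bar\zeta+\zeta^3+\bar\zeta^3 .
\]
Its stationary points are $\pm\zeta_0$, where $3\zeta_0^2=-y$. They are nondegenerate for $y\ne0$ and merge at the origin for $y=0$.

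For a smooth function $c$ on $\C\setminus0$ we use the norms
\[
\|c\|_{(m)}=\max_{j\leqslant5}\sup_\zeta\frac{|\zeta|^{j}|\nabla^jc|}{|\zeta|^m},\qquad
[c]_\delta=\max_{j\leqslant5}\sup_\zeta\frac{|\zeta|^{j}|\nabla^jc|}{|\zeta|^\delta+|\zeta|^{-\delta}} .
\]
With $\varphi(\zeta)=\chi(\zeta)-\chi(2\zeta)$, define
\begin{equation}\label{Idef}
I[c](y)=\frac1{\pi^2}\sum_{\lambda\in2^{\mathbb Z}}\iint\varphi(\zeta/\lambda)\,c(\zeta)\,e^{-iS(y,\zeta)} .
\end{equation}
For integrable $c$ this is the usual integral, and $K=I[1]$. The function
\begin{equation}\label{vlin}
\vl(z,t)=\frac1{\pi^2}\iint b(k)e^{-i\Phi}=\tau^{-2}I[b_t](y)
\end{equation}
is the solution of the linearized equation whose initial Fourier transform is $b$. The following lemma is a version for symbols of the dispersive estimates of \cite{BKS}.

\begin{lemma}\label{linear}
Let $-2<m\leqslant2$ and $\|c\|_{(m)}<\infty$. Then the series (\ref{Idef}) converges locally uniformly and
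\begin{equation}\label{lin1}
|I[c](y)|\leqslant C_m\|c\|_{(m)}\big(\jb y^{(m-1)/2}+\jb y^{-m-2}\big).
\end{equation}
If $m=0$ and $|y|\geqslant1$, then
\begin{equation}\label{lin2}
\Big|I[c](y)-\frac1{6\pi|\zeta_0|}\sum_\pm c(\pm\zeta_0)e^{\pm4i\Re\zeta_0^3}\Big|\leqslant\frac{C\|c\|_{(0)}}{|y|^2}.
\end{equation}
\end{lemma}

For $m\geqslant-1$ the first term in (\ref{lin1}) dominates. Since $\|\chi c\|_{(-\delta)}+\|(1-\chi)c\|_{(\delta)}\leqslant C[c]_\delta$, the lemma gives, for $0<\delta\leqslant\frac18$,
\begin{equation}\label{lin3}
|I[c]|\leqslant C[c]_\delta\jb y^{-1/2+\delta},\qquad|I[c/\zeta]|+|I[c/\bar\zeta]|\leqslant C[c]_\delta\jb y^{-1+\delta}.
\end{equation}

Let $X_0$ be the class of functions $c$ that have $\|c\|_{(0)}<\infty$ and decrease rapidly at infinity. It contains every $b_t$. The next lemma transfers the decay of $I$ to Cauchy transforms in $\zeta$.

\begin{lemma}\label{cauchy}
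Let $c\in X_0$.
\begin{itemize}
\item[(i)] Let $h$ be one of $c$, $c/\zeta$, $c/\bar\zeta$, and let $0<\sigma<\nu<1$. If $|I[h](y)|\leqslant M\jb y^{-\nu}$ for all $y$, then
\[
\|\cC(he^{-iS})\|_{\cH_\sigma}+\|\bar\cC(he^{-iS})\|_{\cH_\sigma}\leqslant C_{\sigma,\nu}M\jb y^{\sigma-\nu}.
\]
\item[(ii)] If $0<\delta\leqslant\frac18$ and $\delta\leqslant\sigma<1$, then
\[
\|\cC(ce^{-iS})\|_{\cH_\sigma}\leqslant C_{\sigma,\delta}[c]_\delta\jb y^{-\sigma+3\delta}.
\]
\end{itemize}
\end{lemma}

\section{Asymptotics for the nonlinear case}

For $c\in X_0$ and functions $f$ of $\zeta$, put
\[
r_c=\frac{c(\zeta)}{4\pi\bar\zeta}e^{-iS(y,\zeta)},\qquad A_cf=\cC(r_c\bar f),\qquad\Lambda_cf=\frac1\pi\iint r_c\bar f .
\]
Then
\begin{equation}\label{first}
\Lambda_c1=\tfrac14I[c/\bar\zeta],\qquad\Lambda_c\zeta=\tfrac14I[c].
\end{equation}
For $f\in\cH_\sigma$, Fubini's theorem applies by Lemma \ref{operator}(i) and gives
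\begin{equation}\label{dual}
\Lambda_cA_{c'}f=-\frac1\pi\iint\overline{r_{c'}}\;(\bar\cC r_c)\,f .
\end{equation}

The substitution $k=\zeta/\tau$ turns $A$ into $A_{b_t}$ and preserves operator norms on $\cH_\sigma$. In this section $A$ and $\Lambda$ stand for $A_{b_t}$ and $\Lambda_{b_t}$. The functions $\tilde U=\tau U$, $\tilde W=\tau W$, $\tilde Z=\tau^2Z$ of $y$ are then given by (\ref{UWZ}) with $\zeta$ in place of $k$, and
\begin{equation}\label{scaled}
\tau^2v=4\tilde Z+4|\tilde U|^2+4\tilde U\,\overline{\tilde W},\qquad\partial_{\bar y}\tilde W=-i|\tilde U|^2 .
\end{equation}
For $p\in\{1,\zeta\}$ and $J\geqslant1$ we have the finite expansion
\begin{equation}\label{neumann}
\Lambda(I-A^2)^{-1}p=\sum_{j=0}^{J-1}\Lambda A^{2j}p+\Lambda A(I-A^2)^{-1}A^{2J-1}p .
\end{equation}
By Lemma \ref{operator}(iii), for each $\sigma$ and all sufficiently large $|t|$,
\begin{equation}\label{resolvent}
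\|(I-A^2)^{-1}\|_{\cH_\sigma\to\cH_\sigma}\leqslant2\quad\text{for all }y.
\end{equation}

\begin{lemma}\label{multi}
Let $j\geqslant3$, $0<\eta<1$, $\sigma=1-\eta/4$ and $\delta=\eta/(8j)$. For $c_1,\dots,c_j\in X_0$ and any bounded operator $T$ on $\cH_\sigma$,
\begin{align*}
|\Lambda_{c_1}A_{c_2}TA_{c_3}\cdots A_{c_j}1|&\leqslant C_{j,\eta}\|T\|\,[c_1]_\delta\cdots[c_j]_\delta\,\jb y^{-1+\eta},\\
|\Lambda_{c_1}A_{c_2}TA_{c_3}\cdots A_{c_j}\zeta|&\leqslant C_{j,\eta}\|T\|\,[c_1]_\delta\cdots[c_j]_\delta\,\jb y^{-2+\eta}.
\end{align*}
\end{lemma}

\begin{lemma}\label{running}
Let $0<\delta\leqslant1$ and let $|t|$ be large. Then $[b_t]_\delta\leqslant C/\ln|t|$. In the subcritical case put
\[
L=\ln\frac{|t|^{1/3}}a,\qquad\beta_n(\zeta)=2\pi(\gamma+\ln|\zeta|)^{n-1}.
\]
Then, for every $N\geqslant0$,
\[
\Big[b_t-\sum_{n=1}^NL^{-n}\beta_n\Big]_\delta\leqslant CL^{-N-1}.
\]
\end{lemma}

We can now prove the main results. Their constants, and the threshold for ``large $|t|$'', depend only on $v_0$, $\eta$ and $N$.

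\begin{theorem}\label{thm_lin}
Let $v_0$ satisfy (\ref{data}) and let $\eta>0$. For large $|t|$ and all $z$, with $y=z/t^{1/3}$,
\begin{equation}\label{compare}
|v(z,t)-\vl(z,t)|\leqslant\frac{C\jb y^{-2+\eta}}{|t|^{2/3}\ln^2|t|}.
\end{equation}
If moreover $|y|\geqslant1$ and $k_0^2=-z/(3t)$, then
\begin{equation}\label{radiation}
\Big|v(z,t)-\frac{\Re\big(b(k_0)e^{4it\Re k_0^3}\big)}{3\pi|t|\,|k_0|}\Big|\leqslant\frac{C\jb y^\eta}{|z|^2}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\eta<\frac12$. Put $\varepsilon=1/\ln|t|$ and use (\ref{neumann}) with $J=1$. We estimate its first term by (\ref{first}) and (\ref{lin3}), and its second term by Lemma \ref{multi} with $T=(I-A^2)^{-1}$. By (\ref{resolvent}) and Lemma \ref{running},
\[
|4\tilde Z-I[b_t]|\leqslant C\varepsilon^3\jb y^{-2+\eta},\qquad|\tilde U|\leqslant C\varepsilon\jb y^{-1+\eta}.
\]
We recall the elementary bound
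\begin{equation}\label{conv}
|y|^{-1}*\jb y^{-2+\theta}\leqslant C_\theta\jb y^{-1+\theta},\qquad0<\theta<1.
\end{equation}
It shows that the entire function $\tilde W+i\,\cC|\tilde U|^2$ of $y$ tends to zero at infinity. Hence
\begin{equation}\label{Wformula}
\tilde W=-i\,\cC|\tilde U|^2,
\end{equation}
and $|\tilde W|\leqslant C\varepsilon^2\jb y^{-1+2\eta}$. Now (\ref{scaled}) gives (\ref{compare}) with $3\eta$ in place of $\eta$, which suffices. Formula (\ref{radiation}) follows from (\ref{compare}) and (\ref{lin2}), since $\zeta_0=\tau k_0$, $\|b_t\|_{(0)}=\|b\|_{(0)}$ and $b(-k)=\overline{b(k)}$.
\end{proof}

Integrating (\ref{compare}) gives scattering with a rate:
\[
\|v-\vl\|_{L^p}\leqslant C_p\,|t|^{-\frac23(1-\frac1p)}\ln^{-2}|t|,\qquad1<p\leqslant\infty .
\]

\begin{theorem}\label{thm_sub}
There exist functions $K_1,K_2,\dots$ on $\C$, independent of the data and of size $O(\jb y^{-1/2+\eta})$ for every $\eta>0$, with the following property. Let $v_0$ satisfy (\ref{data}) and be subcritical with scattering length $a$, and let $L=\ln(|t|^{1/3}/a)$. Then for all $N\geqslant1$ and $\eta>0$, for large $|t|$ and all $z$,
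\begin{equation}\label{expansion}
\Big|\,|t|^{2/3}v(z,t)-\sum_{n=1}^N\frac{K_n(y)}{L^n}\Big|\leqslant\frac{C\jb y^{-1/2+\eta}}{L^{N+1}},\qquad y=\frac z{t^{1/3}}.
\end{equation}
The first two coefficients are
\begin{equation}\label{K12}
K_1=2\pi K,\qquad K_2=2\pi I[\gamma+\ln|\zeta|]+\pi^2\,|I[1/\bar\zeta]|^2 .
\end{equation}
In particular, (\ref{main1}) holds.
\end{theorem}

\begin{proof}
We may assume $\eta<\frac14$. Let $X$ be the space of functions $c$ with $[c]_\delta<\infty$ for all $\delta>0$. It contains every $\beta_n$. For $c\in X$ the functions $c_M=c(\zeta)\chi(\zeta/M)(1-\chi(M\zeta))$ belong to $X_0$, and
\[
[c-c_M]_\delta\leqslant CM^{-\delta/2}[c]_{\delta/2}.
\]
Hence the real multilinear forms $\Lambda_{c_1}A_{c_2}\cdots A_{c_j}p$, where $p\in\{1,\zeta\}$ and $j\geqslant3$, extend by continuity from $X_0$ to $X$. The extensions satisfy the bounds of Lemma \ref{multi} with $T=I$, and they do not involve $v_0$. For $j=1$ the forms are given by (\ref{first}) and bounded by (\ref{lin3}).

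Take $J=N$ in (\ref{neumann}). The last term contains $2N+1$ factors $b_t$. By Lemmas \ref{multi}, \ref{running} and (\ref{resolvent}), it is $O(L^{-N-1}\jb y^{-1+\eta})$. In the other terms we substitute the expansion of $b_t$ from Lemma \ref{running} and use multilinearity. This gives
\[
\tilde U=\sum_{n=1}^NL^{-n}U_n+O\big(L^{-N-1}\jb y^{-1+\eta}\big),\qquad
\tilde Z=\sum_{n=1}^NL^{-n}Z_n+O\big(L^{-N-1}\jb y^{-1/2+\eta}\big).
\]
Here $U_n$ (for $p=1$) and $Z_n$ (for $p=\zeta$) are the sums of $\Lambda_{\beta_{n_1}}A_{\beta_{n_2}}\cdots A_{\beta_{n_j}}p$ over odd $j$ and $n_1+\dots+n_j=n$. They satisfy $U_n=O(\jb y^{-1+\eta})$ and $Z_n=O(\jb y^{-1/2+\eta})$.

By (\ref{Wformula}) and (\ref{conv}), $\tilde W$ has a similar expansion. It starts at order $L^{-2}$, has the weight $\jb y^{-1+2\eta}$, and its coefficients are $-i\sum_{l+l'=n}\cC(U_l\overline{U_{l'}})$. Substituting the three expansions into (\ref{scaled}) gives (\ref{expansion}).

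Only $4\tilde Z$ and $4|\tilde U|^2$ contribute to the orders $L^{-1}$ and $L^{-2}$. Since $4Z_1=I[\beta_1]$, $4Z_2=I[\beta_2]$ and $U_1=\frac\pi2I[1/\bar\zeta]$, we obtain (\ref{K12}). Finally, (\ref{main1}) is the case $N=1$, because $L=\frac13\ln|t|+O(1)$.
\end{proof}

\begin{theorem}\label{thm_crit}
Let $v_0$ satisfy (\ref{data}) and be critical. For large $|t|$,
\begin{equation}\label{crit1}
\sup_z|v(z,t)|\leqslant\frac C{|t|},\qquad\sup_z|v(z,t)-\vl(z,t)|\leqslant\frac C{|t|^{4/3}}.
\end{equation}
Moreover, with $d$ from (\ref{bcrit}) and $y=z/t^{1/3}$, for every $\eta>0$,
\begin{equation}\label{crit2}
v(z,t)=-\frac1t\big(d\,\partial_yK+\bar d\,\partial_{\bar y}K\big)(y)+O\big(|t|^{-4/3+\eta}\jb y^{1/2}\big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\varepsilon=|\tau|^{-1}$. By Lemma \ref{scat}, $\|b_t\|_{(m)}=\varepsilon^m\|b\|_{(m)}\leqslant C\varepsilon^m$ for $0\leqslant m\leqslant1$. So (\ref{lin1}) gives
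\begin{equation}\label{critlin}
|I[b_t]|\leqslant C\varepsilon^m\jb y^{(m-1)/2},\qquad|I[b_t/\bar\zeta]|\leqslant C\varepsilon^m\jb y^{-1+m/2}.
\end{equation}
Take $m=\frac23$. By Lemma \ref{cauchy}(i),
\begin{gather*}
\|A\zeta\|_{\cH_{1/12}}\leqslant C\varepsilon^{2/3},\qquad\|A1\|_{\cH_{1/12}}\leqslant C\varepsilon^{2/3}\jb y^{-7/12},\\
\|\bar\cC r_{b_t}\|_{\cH_{1/4}}\leqslant C\varepsilon^{2/3}\jb y^{-5/12}.
\end{gather*}
Since $|r_{b_t}|\leqslant C\varepsilon^{2/3}|\zeta|^{-1/3}$ and $\frac13=\frac14+\frac1{12}$, formula (\ref{dual}) yields
\[
|\Lambda Af|\leqslant C\varepsilon^{4/3}\jb y^{-5/12}\|f\|_{\cH_{1/12}}.
\]
By (\ref{neumann}) with $J=1$ and (\ref{resolvent}),
\[
|4\tilde Z-I[b_t]|\leqslant C\varepsilon^2,\qquad|4\tilde U-I[b_t/\bar\zeta]|\leqslant C\varepsilon^2\jb y^{-1}.
\]
Using (\ref{critlin}) with $m=1$ and $m=\frac23$, we get $|\tilde U|\leqslant C\min(\varepsilon,\varepsilon^{2/3}\jb y^{-2/3})$. Then $|\tilde W|\leqslant C\varepsilon^{4/3}$ by (\ref{Wformula}) and (\ref{conv}). Thus (\ref{scaled}) gives $|\tau^2v-I[b_t]|\leqslant C\varepsilon^2$. Together with $|I[b_t]|\leqslant C\varepsilon$ this proves (\ref{crit1}).

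By (\ref{bcrit}), $\|b_t-i\tau^{-1}(d\zeta+\bar d\bar\zeta)\|_{(2-\eta)}\leqslant C\varepsilon^{2-\eta}$ for $0<\eta<1$. Termwise differentiation of (\ref{Idef}) gives $I[i\zeta]=-\partial_yK$ and $I[i\bar\zeta]=-\partial_{\bar y}K$. Now (\ref{crit2}) follows from (\ref{lin1}) and (\ref{crit1}).
\end{proof}

\section{Optimality of the estimates}

\subsection{The linearized case}

In polar coordinates, with the Bessel function $J_0$,
\begin{equation}\label{K0}
K(0)=\frac2\pi\int_0^\infty J_0(2\rho^3)\,\rho\,d\rho=\frac{2^{1/3}}{3\pi}\int_0^\infty J_0(s)s^{-1/3}ds=\frac{\Gamma(1/3)}{3\pi\,\Gamma(2/3)}>0 .
\end{equation}
Let $\hat v_0(k)=\iint e_kv_0$. Then $\|\hat v_0-\hat v_0(0)\|_{(1)}<\infty$. By Lemma \ref{linear}, the solution of the linearized equation with the initial data $v_0$ equals
\[
\Big(\iint v_0\Big)|t|^{-2/3}K(y)+O(|t|^{-1})
\]
uniformly in $z$. The coefficient is positive under conditions (\ref{data}). Indeed, $v_0=\Delta\ln\psi_0+|\nabla\ln\psi_0|^2$, and the flux of $\nabla\ln\psi_0$ through large circles tends to zero by (\ref{psirep}) below. So $\iint v_0=\iint|\nabla\ln\psi_0|^2>0$. The linear solution therefore decays exactly as $|t|^{-2/3}$, and the faster decay in (\ref{main1}) and (\ref{main2}) is a nonlinear effect.

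\subsection{The nonlinear case}

By (\ref{main1}) and (\ref{K0}), every subcritical solution satisfies
\[
\lim_{|t|\to\infty}|t|^{2/3}\ln|t|\;v(0,t)=\frac{2\,\Gamma(1/3)}{\Gamma(2/3)} .
\]
The time decay in (\ref{compare}) is also exact for such solutions. Indeed, Theorem \ref{thm_sub}, Lemma \ref{running} and (\ref{lin3}) give
\[
|t|^{2/3}(v-\vl)=\pi^2L^{-2}\,|I[1/\bar\zeta]|^2+O(L^{-3}),
\]
and $I[1/\bar\zeta]\not\equiv0$ because $\partial_{\bar y}I[1/\bar\zeta]=-iK$.

It remains to prove the lower bound in (\ref{main2}). Since $v_0\not\equiv0$, formula (\ref{inverse}) shows that $b\not\equiv0$. Choose $k_*$ with $b(k_*)\ne0$ and $\Re k_*^3\ne0$. As $\rho$ runs over $[1,1+C/|t|]$ with $C$ large, the argument of $b(\rho k_*)e^{4it\rho^3\Re k_*^3}$ makes a full turn. So this number is positive for some $\rho$ in that interval. At the point $z=-3t\rho^2k_*^2$, formula (\ref{radiation}) gives
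\[
v(z,t)=\frac{|b(k_*)|+o(1)}{3\pi|k_*|\,|t|}.
\]
Together with (\ref{crit1}) this proves (\ref{main2}).

\section{Proofs of the lemmas}\label{proofs}

We begin with Lemma \ref{linear}, which does not depend on the others.

\begin{proof}[Proof of Lemma \ref{linear}]
Let $\|c\|_{(m)}=1$. After the substitution $\zeta=\lambda\xi$, the term of (\ref{Idef}) with index $\lambda$ becomes
\[
\pi^{-2}\lambda^{m+2}\iint c_\lambda(\xi)\,e^{-2i\Re(\lambda y\xi+\lambda^3\xi^3)} .
\]
The functions $c_\lambda$ are supported in $\frac12\leqslant|\xi|\leqslant2$ and are bounded in $C^5$.

Suppose that $|y|\leqslant\lambda^2/4$ or $|y|\geqslant24\lambda^2$. On the support of $c_\lambda$ the gradient of the phase is comparable to $\lambda|y|+\lambda^3$, and its higher derivatives are bounded by a constant times this quantity. Five integrations by parts bound the term by
\[
C\lambda^{m+2}(1+\lambda|y|+\lambda^3)^{-5}\leqslant C\lambda^{m+2}(1+\lambda\jb y)^{-5}.
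\]
Since $0<m+2<5$, the sum of these terms is at most $C\jb y^{-m-2}$.

At most four values of $\lambda$ remain, and for them $\lambda^2$ is comparable to $|y|$. If $|y|\leqslant1$, the corresponding terms are $O(1)$. If $|y|\geqslant1$, the phase is $2\lambda^3\Re(u\xi+\xi^3)$, where $u=y/\lambda^2$ lies in a fixed compact annulus. Its stationary points are nondegenerate saddles, uniformly in $u$. In the variable $\zeta$, the Hessian of $S$ at $\pm\zeta_0$ has the eigenvalues $12|\zeta_0|$ and $-12|\zeta_0|$, and $S(y,\pm\zeta_0)=\mp4\Re\zeta_0^3$. By the stationary phase formula \cite[Theorem 7.7.5]{H}, the term equals
\[
\frac{\varphi(\zeta_0/\lambda)}{6\pi|\zeta_0|}\sum_\pm c(\pm\zeta_0)e^{\pm4i\Re\zeta_0^3}+O(\lambda^{m-4}).
\]
The remaining values of $\lambda$ include all those with $\varphi(\zeta_0/\lambda)\ne0$. Summing over them gives (\ref{lin1}) and (\ref{lin2}).
\end{proof}

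\begin{proof}[Proof of Lemma \ref{scat}]
1. \emph{Smoothness and symmetry.} Formula (\ref{green}) and the asymptotics of $E_1$ give $|g(\xi)|\leqslant C|\xi|^{-1/2}$ and
\[
\xi\partial_\xi g=-i\xi g-\frac1{4\pi},\qquad\bar\xi\partial_{\bar\xi}g=-\frac{e^{-i(\xi+\bar\xi)}}{4\pi},\qquad\bar g=e^{i(\xi+\bar\xi)}g .
\]
So each Euler derivative of $g$ is bounded by $C\jb\xi^N(1+|\ln|\xi||)$ for some $N$.

Put $\omega=(|v_0|+e^{-|z|^2})^{1/2}$, and let $B$ be multiplication by the bounded function $v_0/\omega^2$. Let $G_k$ be the operator on $L^2$ with kernel $\omega(z)g_k(z-z')\omega(z')$. Since $\omega$ decreases rapidly, $G_k$ is a Hilbert--Schmidt operator that depends smoothly on $k\ne0$. If $f+G_kBf=0$, then $f/\omega=-g_k*(\omega Bf)$ lies in $W^{1,p}$ for $2<p<\infty$ by \cite[Lemma 1.4]{N}. Hence $f=0$ by Theorem \ref{known}(i), and $I+G_kB$ is invertible. With the bilinear pairing $(f,h)=\iint fh$,
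\begin{equation}\label{bop}
b(k)=\big(e_k\omega,\,B(I+G_kB)^{-1}\omega\big).
\end{equation}
Thus $b$ is smooth. The complex conjugate of $G_k$ is $e_kG_ke_{-k}$, and its transpose is $G_{-k}$. Conjugating and then transposing (\ref{bop}) gives $\overline{b(k)}=b(-k)$.

2. \emph{Large $k$.} We have $\|G_k\|\leqslant C|k|^{-1/2}$, so by (\ref{bop}) each derivative of $b$ grows at most polynomially. Derivatives commute with convolution, so the operator $h\mapsto g_k*(v_0h)$ has norm $O(|k|^{-1/2})$ on the space of functions with $N$ bounded derivatives. Hence $\mu_0(\cdot,k)$ is bounded in this space for large $k$. Integrating by parts in (\ref{direct}) gives $b=O(|k|^{-N})$ for all $N$. Interpolation on unit discs gives the rapid decay of all derivatives.

3. \emph{The limiting operator.} The difference $\psi_0-\frac1{2\pi}\ln|z|*(v_0\psi_0)$ is harmonic and grows at most logarithmically, so it is constant:
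\begin{equation}\label{psirep}
\psi_0=\beta+\frac1{2\pi}\ln|z|*(v_0\psi_0).
\end{equation}
Put $\alpha=\iint v_0\psi_0$. By (\ref{psi0}), $(\alpha,\beta)=(1,-\frac{\ln a}{2\pi})$ in the subcritical case and $(\alpha,\beta)=(0,1)$ in the critical case. For real $\ell$, let $G^\ell$ have the kernel $\omega(z)\big(\ell-\frac1{2\pi}\ln|z-z'|\big)\omega(z')$. Then (\ref{psirep}) says that
\[
(I+G^\ell B)\,\omega\psi_0=(\beta+\alpha\ell)\,\omega .
\]

Fix $\ell_0$ with $\beta+\alpha\ell_0>0$, and let $\ell\geqslant\ell_0$. Suppose that $f+G^\ell Bf=0$. Pairing with $B\omega\psi_0$ gives $(\beta+\alpha\ell)(\omega,Bf)=0$. So $\psi=f/\omega$ satisfies $\iint v_0\psi=0$ and $\psi=\frac1{2\pi}\ln|z|*(v_0\psi)$, and it tends to zero at infinity. The quotient $\psi/\psi_0$ also tends to zero, and it solves $\operatorname{div}(\psi_0^2\nabla(\psi/\psi_0))=0$. By the maximum principle, $f=0$.

Therefore $M_\ell=B(I+G^\ell B)^{-1}$ exists. It is symmetric, and the resolvent identity gives
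\begin{equation}\label{Mell}
M_\ell\,\omega=\frac{B\omega\psi_0}{\beta+\alpha\ell},\qquad M_\ell=M_{\ell_0}+(\ell_0-\ell)\,(M_\ell\,\omega)\otimes(M_{\ell_0}\omega).
\end{equation}
From now on $\ell=-\frac1{2\pi}(\ln|k|+\gamma)$. By (\ref{Mell}), $M_\ell=O_*(|\ln|k||)$ as $k\to0$.

4. \emph{Small $k$.} Let $E(\xi)=\exp(i\xi\chi(\xi))$, let $E_k$ be multiplication by $E(kz)$, and put $\tilde G_k=E_kG_kE_k^{-1}$. Consider the function
\[
E(\xi)g(\xi-\xi')E(\xi')^{-1}+\frac1{2\pi}\big(\ln|\xi-\xi'|+\gamma-\Im(\xi-\xi')\big).
\]
For $|\xi|,|\xi'|\leqslant1$ it is, by (\ref{green}), a smooth function of $\xi-\xi'$ that vanishes to second order at zero. Elsewhere it and its joint Euler derivatives are bounded by $C(|\xi|+|\xi'|)^N(1+|\ln|\xi-\xi'||)$ with some $N\geqslant2$. Setting $\xi=kz$ and $\xi'=kz'$, we obtain in the Hilbert--Schmidt norm, for every $\eta>0$,
\[
\tilde G_k=G^\ell+N_k+O_*(|k|^{2-\eta}).
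\]
Here $N_k$ has the antisymmetric kernel $\frac1{2\pi}\omega(z)\Im(k(z-z'))\omega(z')$. In the same way, in $L^2$,
\[
E_k\omega=(1+ikz)\omega+O_*(|k|^2),\qquad e_kE_k^{-1}\omega=(1+i\bar k\bar z)\omega+O_*(|k|^2).
\]
Since $M_\ell=O_*(|\ln|k||)$ and $\eta$ is arbitrary,
\[
B(I+\tilde G_kB)^{-1}=M_\ell\big(I+(\tilde G_k-G^\ell)M_\ell\big)^{-1}=M_\ell-M_\ell N_kM_\ell+O_*(|k|^{2-\eta}).
\]
We insert these expansions into $b=(e_kE_k^{-1}\omega,\,B(I+\tilde G_kB)^{-1}E_k\omega)$, which is another form of (\ref{bop}). The term $(M_\ell\omega,N_kM_\ell\omega)$ vanishes by antisymmetry. By (\ref{Mell}) we are left with
\[
b(k)=\frac{\alpha+i(dk+\bar d\bar k)}{\beta+\alpha\ell}+O_*(|k|^{2-\eta}),\qquad d=\iint z\,v_0\psi_0 .
\]
This gives (\ref{bsub}) and (\ref{bcrit}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{operator}]
(i) The kernel $|k|^{-\sigma}|k-\xi|^{-1}|\xi|^{\sigma-1}$ defines a bounded operator on $L^2$, by Schur's test with the function $|k|^{-1}$. Both integrals in the test converge because $0<\sigma<1$.

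(ii) Put $T_cf=\cC(cf/(4\pi\bar k))$. By (i), $\|T_c\|_{\cH_\sigma\to\cH_\sigma}\leqslant C\sup|c|$. Suppose that $c$ is continuous with compact support in $\C\setminus0$. Then the part of the kernel with $|k-\xi|>\epsilon$ is Hilbert--Schmidt, and the rest has norm $O(\epsilon)$. So $T_c$ is compact. By uniform approximation, $T_c$ is compact for every continuous $c$ that tends to zero at $0$ and at $\infty$. Thus $T_b$ is compact, and so is $A$, since $Af=T_b(e^{-i\Phi}\bar f)$.

By H\"older's inequality, $r\bar f\in L^q$ for $f\in\cH_\sigma$ and $1<q<2/(2-\sigma)$. The Hardy--Littlewood--Sobolev inequality then shows that $A$ maps $\cH_\sigma$ into $L^p$ for $2<p<2/(1-\sigma)$. By the Liouville theorem, $I-A$ and $I+A$ are injective on $\cH_\sigma$, and also on $\cH_\sigma+\cH_{\sigma'}$. The Fredholm alternative gives their invertibility, and the injectivity on the sum gives the consistency.

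Finally, $A1\in\cH_\sigma$ by (i), and $A1\in L^p$ for $2<p<\infty$. So $(I-A)^{-1}A1\in L^p$ for all these $p$. By uniqueness it equals $\mu-1$.

(iii) Let $P$ be multiplication by $e^{-i\Phi}$, which is unitary on $\cH_\sigma$, and put $T'f=\overline{T_b\bar f}$. Then
\[
A^2=T_bPT'P^{-1}.
\]
For $h\in C_c^\infty(\C\setminus0)$, rescaling and (\ref{lin1}) give $|\iint he^{-i\Phi}|\leqslant C|t|^{-2/3}\|h\|_{(0)}$ for all $z$. By density, $P\to0$ weakly as $|t|\to\infty$, uniformly in $z$. By the Riemann--Lebesgue lemma, $P\to0$ weakly also as $|z|\to\infty$ with $t$ fixed.

The operators $T_b$ and $T'$ are compact and independent of $z,t$. Approximating them by operators of finite rank, we get $\|T_bPT'\|\to0$ in both limits. Also $A1=T_{\jb kb}P\jb k^{-1}$, where $T_{\jb kb}$ is compact and $\jb k^{-1}\in\cH_\sigma$. Hence $A1\to0$ as $|z|\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{formula}]
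(i) Since $b$ decreases rapidly, $A$ maps $\jb k^N\cH_\sigma$ boundedly into $\cH_\sigma$ for every $N$, and $\Lambda$ is bounded on $\jb k^N\cH_\sigma$. Both depend smoothly on $(z,t)$ in norm. This justifies the differentiations below.

Put $D=\partial_z+ik$. From $\partial_zr=-ikr$, $\partial_{\bar z}r=-i\bar kr$ and the identity
\begin{equation}\label{commut}
k\,\cC h-\cC(kh)=\frac1\pi\iint h
\end{equation}
we get, for functions $f$ of $k$ and $z$,
\[
\partial_{\bar z}(Af)=A(Df),\qquad D(Af)=A(\partial_{\bar z}f)+i\Lambda f,\qquad\partial_{\bar z}(\Lambda f)=\Lambda(Df).
\]
Let $m=(I-A^2)^{-1}1$ and $n=Am$. Then $m=1+An$, $\mu=m+n$, $U=\Lambda m$ and $W=\Lambda n$. The rules above give
\[
Dm=ik+iW+A^2Dm,\qquad Dn=iU+A^2Dn .
\]
Since $A^2$ is complex linear, it follows that $Dm=i(I-A^2)^{-1}k+iWm$ and $Dn=iUm$. Applying the antilinear functional $\Lambda$, we find
\[
\partial_{\bar z}U=-iZ-i\overline WU,\qquad\partial_{\bar z}W=-i|U|^2 .
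\]
As $v=4i\partial_{\bar z}(U+W)$, this proves (\ref{vformula}). Finally, $W=\Lambda(I-A^2)^{-1}A1$, and the norm of $\Lambda$ does not depend on $z$. So $W\to0$ by Lemma \ref{operator}(iii).

(ii) The scattering transform of the defocusing Davey--Stewartson II equation is
\[
\mathcal Sq(z)=\frac1{2\pi i}\iint e_z\,\bar q\,(m_++m_-),\qquad\partial_{\bar k}m_\pm=\pm e_{-z}\,q\,\overline{m_\pm},\qquad m_\pm-1\in L^4 .
\]
It is a smooth map of $L^2$ into itself (\cite[Theorem 1.2]{NRT}, in the form stated in \cite[Theorem 1.2]{NPT}). For $q=r(\cdot\,;h,t)$ the functions $m_\pm$ are $m\pm n$, taken at $(z+h,t)$. Hence $\mathcal Sq=-i\,\overline{U(\cdot+h,t)}$.

The map $(h,t)\mapsto r(\cdot\,;h,t)\in L^2$ is smooth, so $(h,t)\mapsto U(\cdot+h,t)\in L^2$ is smooth. This means that $U\in C^\infty(\R,H^N)$ for all $N$. By (i), $W=-i\,\cC|U|^2$. So $v=4i\partial_{\bar z}U+4|U|^2$ has the same regularity, and $w=\Pi v$.

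Let $v'\in C(\R,H^3)$ be another solution, and put $f=v-v'$. We integrate by parts, using $\partial_zf=\partial_{\bar z}\Pi f$, and obtain
\[
\frac d{dt}\|f\|_{L^2}^2=\frac32\Re\iint\big((\Pi f)^2\,\partial_{\bar z}v+f^2\,\partial_z\Pi v'\big)\leqslant C\big(\|v\|_{H^3}+\|v'\|_{H^3}\big)\|f\|_{L^2}^2 .
\]
The same bound holds for $-\frac d{dt}\|f\|^2_{L^2}$, and Gronwall's inequality gives $f=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cauchy}]
(i) Let $\hat f(y')=\iint f(\zeta)e^{-i(y'\zeta+\bar y'\bar\zeta)}$. The Fourier transform of $he^{-iS(y,\cdot)}$ is $\pi^2I[h](y+y')$. The operators $\cC$ and $\bar\cC$ divide it by $i\bar y'$ and by $iy'$. Hardy's inequality $\||\zeta|^{-\sigma}f\|_{L^2}\leqslant C\||y'|^\sigma\hat f\|_{L^2}$, valid for $0<\sigma<1$, bounds the square of each norm by
\[
CM^2\iint\jb{y+y'}^{-2\nu}|y'|^{2\sigma-2}\,d\Re y'\,d\Im y'\leqslant CM^2\jb y^{2\sigma-2\nu}.
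\]

(ii) Let $[c]_\delta=1$ and $R=\jb y$. By (i) and (\ref{lin3}),
\[
\|\cC(c\,\zeta^{-1}e^{-iS})\|_{\cH_\delta}\leqslant CR^{-1+2\delta},\qquad\|\cC(ce^{-iS})\|_{\cH_\delta}\leqslant CR^{-1/2+2\delta}.
\]
For $|\zeta|\geqslant R$ we use the second bound and $|\zeta|^{-\sigma}\leqslant R^{\delta-\sigma}|\zeta|^{-\delta}$. This region contributes at most $CR^{-\sigma+3\delta-1/2}$. For $|\zeta|\leqslant R$ we use (\ref{commut}) in the form
\[
\cC(ce^{-iS})=\zeta\,\cC(c\,\zeta^{-1}e^{-iS})-\pi I[c/\zeta](y).
\]
Since $|\zeta|^{1-\sigma}\leqslant R^{1-\sigma+\delta}|\zeta|^{-\delta}$ there, the first term contributes at most $CR^{-\sigma+3\delta}$. By (\ref{lin3}), the second contributes at most $CR^{1-\sigma}R^{-1+\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{multi}]
Let $[c_i]_\delta=1$ for all $i$, and $R=\jb y$. By Lemma \ref{operator}(i), for $\delta<\sigma'<1-\delta$,
\[
\|A_{c_i}f\|_{\cH_{\sigma'}}\leqslant C\||\zeta|^{-\sigma'}c_if\|_{L^2}\leqslant C\big(\|f\|_{\cH_{\sigma'-\delta}}+\|f\|_{\cH_{\sigma'+\delta}}\big).
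\]
Applying this $j-3$ times, we bound $\|A_{c_3}\cdots A_{c_j}p\|_{\cH_\sigma}$ by finitely many norms $\|A_{c_j}p\|_{\cH_{\sigma'}}$ with $|\sigma'-\sigma|\leqslant(j-3)\delta$. All these $\sigma'$ lie in $(\frac12,1-\delta)$. For $p=1$ we use Lemma \ref{cauchy}(i) with $\nu=1-\delta$, as (\ref{lin3}) permits. For $p=\zeta$ we use Lemma \ref{cauchy}(ii). This gives
\[
\|A_{c_3}\cdots A_{c_j}1\|_{\cH_\sigma}\leqslant CR^{\sigma-1+j\delta},\qquad\|A_{c_3}\cdots A_{c_j}\zeta\|_{\cH_\sigma}\leqslant CR^{-\sigma+j\delta}.
\]
Next, $|r_{c_2}|\leqslant C(|\zeta|^{-1+\delta}+|\zeta|^{-1-\delta})$, and $0<1-\sigma\pm\delta<1-\delta$. By (\ref{dual}), the Cauchy--Schwarz inequality and Lemma \ref{cauchy}(i),
\[
|\Lambda_{c_1}A_{c_2}f|\leqslant C\sum_\pm\|\bar\cC r_{c_1}\|_{\cH_{1-\sigma\pm\delta}}\|f\|_{\cH_\sigma}\leqslant CR^{-\sigma+2\delta}\|f\|_{\cH_\sigma}.
\]
The resulting powers of $R$ are $-1+(j+2)\delta$ and $-2+\eta/2+(j+2)\delta$. Since $(j+2)\delta<\eta/2$, the lemma follows.
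\end{proof}

\begin{proof}[Proof of Lemma \ref{running}]
In the critical case, $[b_t]_\delta\leqslant\|b_t\|_{(\delta)}=|\tau|^{-\delta}\|b\|_{(\delta)}$, which is enough. In the subcritical case the first claim is the second one with $N=0$.

To prove the second claim, put $x=\gamma+\ln|\zeta|$. The norm $[\,\cdot\,]_\delta$ can equivalently be computed with Euler derivatives. These commute with dilations and act on functions of $x$ as $\frac12\partial_x$. The weight $|\zeta|^\delta+|\zeta|^{-\delta}$ is comparable to $e^{\delta|x|}$.

If $|x|\leqslant L/2$, then $|\zeta/\tau|\leqslant Ce^{-L/2}$, and (\ref{bsub}) gives
\[
b_t-\sum_{n=1}^NL^{-n}\beta_n=\frac{2\pi x^N}{L^N(L-x)}+O_*(e^{-L/2}).
\]
This function and its Euler derivatives are $O(L^{-N-1}\jb x^N)$, and $\jb x^N\leqslant Ce^{\delta|x|}$.

If $|x|\geqslant L/2$, the left-hand side and its Euler derivatives are $O(\jb x^N)$, because $\|b_t\|_{(0)}=\|b\|_{(0)}$. In this region $\jb x^Ne^{-\delta|x|}\leqslant CL^{-N-1}$. This proves the claim.
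\end{proof}

\end{document}
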